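\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Star bodies whose sections are linear images of\\ completely symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Myroshnychenko, Ryabogin and Saroglou proved that a star body with completely symmetric central sections is a ball. We allow each section to be an arbitrary linear image of a completely symmetric set, and determine all bodies with this property. For sections of a fixed dimension $j\geq3$ they are the ellipsoids centered at the origin. For $j=2$ they are the bodies whose Minkowski functional is the fourth root of a quartic form. The radial function is only assumed to be continuous. We also determine all convex bodies whose $j$-dimensional projections are affine images of completely symmetric sets; for $j\geq3$ these are again ellipsoids. This settles two questions of the same authors in every dimension.
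\end{abstract}

\section{Introduction}
\hspace*{1.5em}We work in $\R^n$, $n\geq3$, with the scalar product $\langle x,y\rangle$, the norm $|x|$ and the unit sphere $S^{n-1}$. A \emph{star body} is a set $K=\{x:\|x\|_K\leq1\}$ whose Minkowski functional $\|\cdot\|_K$ is continuous, positively homogeneous of degree one, and positive away from the origin. It need not be convex or origin symmetric. Its radial function is $\rho_K=1/\|\cdot\|_K$, and its \emph{sections} are its intersections with linear subspaces. For a convex body $K$ we write $h_K$ for the support function and $K|H$ for the orthogonal projection onto a subspace $H$.

\begin{definition}\cite{MRS}
A group of isometries is \emph{complete} if the only ellipsoids it preserves are balls. A set, or a function on a sphere, is \emph{completely symmetric} if it has a complete symmetry group and its centroid is the origin.
\end{definition}

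Examples are the centered regular simplex and the origin symmetric 1-symmetric bodies, that is, those with all the symmetries of a cube. Myroshnychenko, Ryabogin and Saroglou proved the following.

\begin{thmA}\cite[Theorem 1.4]{MRS}
A continuous function on $S^{n-1}$ with completely symmetric restrictions to all equators is constant.
\end{thmA}

In this theorem the symmetries of all the sections preserve one Euclidean structure, given in advance, and they all fix the origin. Questions 4.6 and 4.8 of \cite{MRS} ask, for hyperplanes, what happens without these restrictions. The first question is posed for every $j$ in \cite{MRS2}.

\begin{question}\label{q}
Let $K$ be a convex body in $\R^n$ and let $2\leq j\leq n-1$.
\begin{enumerate}
\item[(a)] If all $j$-dimensional projections of $K$ are translates of completely symmetric sets, must $K$ be a ball?
\item[(b)] If they are linear, or affine, images of completely symmetric sets, must $K$ be an ellipsoid?
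\end{enumerate}
\end{question}

The closest earlier result is \cite{MRS2}, which treats (a) for $j=2$. There it is shown that $K$ is a ball if every planar projection has a rotational symmetry of order at least four, and that $h_K=1+\varepsilon x_1x_2x_3$ gives a counterexample with symmetries of order three. The case $j\geq3$ is left open. A local version of the isotropy theorem behind Theorem A was obtained in \cite{PS}. Part (b) is related to Banach's problem on bodies with linearly equivalent sections, which was solved by Lu and Yang \cite{LY} after the work in \cite{AMU,Gr,BHJM,IMN}. In (b), however, neither the shape nor the symmetry group is assumed to be the same for different subspaces.

Our main result is the affine form of Theorem A.

\begin{theorem}\label{thm-sec}
Let $K$ be a star body in $\R^n$ and let $2\leq j\leq n-1$. All $j$-dimensional sections of $K$ are linear images of completely symmetric sets if and only if
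\begin{enumerate}
\item[(i)] $K$ is an ellipsoid centered at the origin, in the case $j\geq3$;
\item[(ii)] $\|x\|_K^4$ is a quartic form, in the case $j=2$.
\end{enumerate}
\end{theorem}

For projections we can allow translations as well.

\begin{theorem}\label{thm-proj}
Let $K$ be a convex body in $\R^n$ and let $2\leq j\leq n-1$. All $j$-dimensional projections of $K$ are affine images of completely symmetric sets if and only if
\begin{enumerate}
\item[(i)] $K$ is an ellipsoid, in the case $j\geq3$;
\item[(ii)] some affine image of $K$ has support function $P(x)^{1/4}$ or $|x|+C(x)/|x|^2$, with $P$ a quartic form and $C$ a cubic form, in the case $j=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-tr}
All $j$-dimensional projections of a convex body $K$ are translates of completely symmetric sets if and only if $K$ is a ball $(j\geq3)$, or $h_K$ is the sum of a constant and a cubic form on $S^{n-1}$ $(j=2)$.
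\end{corollary}

Thus both parts of Question \ref{q} have an affirmative answer exactly when $j\geq3$. For $j=2$, the unit ball of $\ell_{4/3}^n$ is an origin symmetric counterexample to (b).

Section 2 collects the tools and Section 3 contains the proofs. In Section 4 we recover Theorem A and discuss the hypotheses. The main step of the proof is to show that the hyperplane sections are linearly equivalent to one another. We differentiate the section with respect to the hyperplane, as was done for Banach's problem in \cite{IMN} and for algebraic hypersurfaces in \cite{Be}. If the linear type of the section varies, its symmetry group produces a space of forms that grows very slowly under multiplication by linear forms. The theorems of Macaulay and Gotzmann exclude such a space, apart from a quaternionic case in dimension four, which we treat directly. We then conclude with the arguments of Gromov \cite{Gr} and of Lu and Yang \cite{LY}. These are reproduced below, because we need them without convexity and with translations.

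\section{Background}
\hspace*{1.5em}Let $V=\R^m$, $m\geq2$. The group $\Aut(L)$ of linear maps preserving a star body $L\subset V$ is compact, hence orthogonal in suitable coordinates. A subgroup of $O(m)$ is complete exactly when it acts irreducibly on $V$. So \emph{$L$ is a linear image of a completely symmetric set if and only if $\Aut(L)$ is irreducible}. For $m=2$ this means that $\Aut(L)$ contains a rotation of finite order at least three.

Let $G\subset O(m)$ be closed and irreducible. The algebra $\mathcal D$ of linear maps commuting with $G$ is isomorphic to $\R$, $\mathbb C$ or the quaternions $\HH$. Its dimension $d\in\{1,2,4\}$ divides $m$ and equals the dimension of the space of invariant bilinear forms. If $m=d=4$, we may identify $V$ with $\HH$ so that $G$ consists of left multiplications by unit quaternions. In this case $G$ is not abelian. Therefore it contains $-1$, and its action on $\operatorname{Im}\HH$ by conjugation fixes no non-zero vector.

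Let $R=\bigoplus R_k$ be the graded ring of real polynomials on $V$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] A function on $\R^n$ that is a form of degree $k$ on each two-dimensional subspace is a form of degree $k$. (It has degree at most $k$ on each line; now interpolate.)
\item[(F2)] For $r\geq1$, one cannot choose $r$ distinct directions in each plane through the origin of $\R^3$ continuously. (They would form a covering of $S^2$, and a sheet would give a tangent field without zeros.)
\item[(F3)] Let $Q\subset R_a$ be a subspace, and let $\Lambda$ be spanned by the first $\dim Q$ monomials of degree $a$ in lexicographic order. Then $\dim R_1Q\geq\dim R_1\Lambda$ (Macaulay). If equality holds, then $\dim R_kQ=\dim R_k\Lambda$ for all $k$ (Gotzmann). See \cite[\S\S4.2, 4.3]{BH}.
\end{enumerate}

We describe functions by their moments. Let $\F$ be the space of all linear functionals on $R$. It is an $R$-module, with $(q\nu)(q')=\nu(qq')$. Compactly supported distributions embed in $\F$, and the action of $GL(V)$ by substitution extends to $\F$. We write $\delta$ for evaluation at $0$ and $\F^G$ for the elements fixed by $G$. Call a function $w\not\equiv0$ on $V$ \emph{admissible} if it is continuous, non-negative and compactly supported. Put
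$$U(w)=\operatorname{span}\{\partial_1w,\dots,\partial_mw\},\qquad \T(w)=R_1U(w)\subset\F .$$
Then $\dim U(w)=m$ and $\dim\T(w)\leq m^2$, and $\T(w)$ is the tangent space to the orbit of $w$.

For $N\geq2$ let $E_N$ be the dual of $R_1\oplus\dots\oplus R_N$, and let $E_N^+$ be the open subset where the matrix of second moments is positive definite. We say that an element is \emph{normalized} if this matrix is the identity. Each element of $E_N^+$ is normalized by a substitution that is unique up to $O(m)$ and can be chosen to depend smoothly on the second moments. In particular, $GL(V)$ acts properly on $E_N^+$. The stabilizers of an admissible $w$ in the spaces $E_N$ are compact Lie groups decreasing to $\Aut(w)$, so they equal $\Aut(w)$ for large $N$.

\begin{lemma}\label{lem-tf}
For admissible $w$, the module $R\,U(w)$ is torsion-free.
\end{lemma}
\noindent Proof. Its elements are the distributions $Xw$, with $X$ a polynomial vector field. Suppose $qXw=0$ with $q\neq0$. Then $w$ is constant on the trajectories of $X$ in $\{q\neq0\}$. A trajectory starting in this set is analytic, so it meets $\{q=0\}$ at isolated times, and by continuity $w$ is constant on all of it. These starting points are dense. Hence $w$ is invariant under the local flow of $X$, and $Xw=0$. $\square$

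\begin{lemma}\label{lem-strata}
Let a Lie group act linearly on a finite-dimensional space, and properly on an invariant open subset $E^+$. Let $e$ be a continuous $W^{1,2}_{loc}$ map from an open subset of $\R^m$ to $E^+$. For almost every $t$, each $\partial_ie(t)$ is the sum of a vector tangent to the orbit of $e(t)$ and a vector fixed by the stabilizer of $e(t)$.
\end{lemma}
\noindent Proof. By the slice theorem \cite[Chapter 2]{DK}, the orbit types divide $E^+$ into countably many submanifolds whose tangent spaces consist of such sums. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Apply this to the local equations of these submanifolds, composed with $e$. $\square$

\begin{lemma}\label{lem-equiv}
Let $w_t$ be admissible functions, where $t$ ranges over a connected open subset of $\R^m$. Assume that each moment is continuous and of class $W^{1,2}_{loc}$ in $t$. If $\partial_{t_i}w_t\in\T(w_t)+\R\delta$ for all $i$ and almost all $t$, then all the $w_t$ are linearly equivalent.
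\end{lemma}
\noindent Proof. An $O(m)$-invariant polynomial on $E_N$, evaluated after normalization, is a smooth $GL(V)$-invariant function on $E_N^+$. Its value at $w_t$ has zero gradient, so it is constant. Such polynomials separate the orbits of $O(m)$. Hence the normalizations of $w_s$ and $w_t$ agree in $E_N$ up to an orthogonal map, and by compactness one map serves for all $N$. Finally, an admissible function is determined by its moments of positive degree. $\square$

\medskip
Now let $K$ be a star body in $\R^{m+1}$. In a chart of the space of hyperplanes we write $H_t=\{(x,\langle t,x\rangle):x\in V\}$, $t\in\R^m$, and we represent $K\cap H_t$ by
\begin{equation}\label{eq-wt}
w_t(x)=W(x,\langle t,x\rangle),\qquad W=\max(1-\|\cdot\|_K,0).
\end{equation}
For $q\in R_k$, the moment $w_t(q)$ is a smooth multiple of the integral of $q\rho_K^{m+k}$ over $S^m\cap H_t$. The spherical Radon transform multiplies harmonics of degree $l$ by $O(l^{-(m-1)/2})$, see \cite[\S3.4]{Gro}. So the moments are continuous in $t$, and for $m\geq3$ they belong to $W^{1,2}_{loc}$. For every $m$, we have
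\begin{equation}\label{eq-curl}
\partial_{t_i}\,w_t(x_lq)=\partial_{t_l}\,w_t(x_iq)
\end{equation}
in the sense of distributions. This is clear for smooth $W$, and it passes to uniform limits. At any $t$ where the derivatives exist and satisfy (\ref{eq-curl}), there is $\psi\in\F$ with
\begin{equation}\label{eq-psi}
\partial_{t_i}w_t=x_i\psi,\qquad i=1,\dots,m.
\end{equation}
Indeed, (\ref{eq-curl}) says that $\psi(x_iq)=(\partial_{t_i}w_t)(q)$ is a consistent definition.

\begin{lemma}\label{lem-reg}
Let $e(t)\in E_N$ be the moments of (\ref{eq-wt}). Suppose that for $t$ near $t_0$ they lie in a smooth submanifold $\mathcal S\subset E_N$. Suppose also that there are no non-zero $\tau\in T_{e(t_0)}\mathcal S$ and $\ell\in R_1$ such that $\ell\tau$ vanishes on the polynomials of degree less than $N$. Then $e$ is $C^1$ near $t_0$.
\end{lemma}
\noindent Proof. By (\ref{eq-curl}) there is a $C^1$ map $v$, with values in the dual of the polynomials of degree less than $N$, such that $\partial_iv=x_ie$. The linear map $\iota(e)=(x_1e,\dots,x_me)$ is injective on $E_N$, and $Dv\in\iota(\mathcal S)$. The tangent space of $\iota(\mathcal S)$ at $Dv(t_0)$ contains no matrix of rank one: if $x_i\tau=\xi_i\eta$ for all $i$, then $\ell\tau=0$ whenever $\ell(\xi)=0$.

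Write $\iota(\mathcal S)$ locally as $\{F=0\}$, where $F$ is smooth and its differential at $Dv(t_0)$ is the orthogonal projection onto the normal space. Then $\operatorname{div}F(Dv)=0$, and $DF$ satisfies the strong Legendre--Hadamard condition near $Dv(t_0)$. The difference quotients of $v$ are therefore uniformly bounded solutions of linear elliptic systems in divergence form with equicontinuous coefficients. The interior H\"older estimate for such systems gives $Dv\in C^\alpha$. The coefficients are then uniformly H\"older, and the Schauder estimate gives $Dv\in C^{1,\alpha}$. Both estimates can be found in \cite[Chapter 5]{GM}. $\square$

\section{Proofs}
\hspace*{1.5em}Our first aim is Proposition \ref{prop-key}, which says that irreducibly symmetric sections cannot change their linear type to first order. It rests on three algebraic lemmas.

\begin{lemma}\label{lem-growth}
Let $m\geq3$ and let $M=\bigoplus_{k\geq0}M_k$ be a torsion-free graded $R$-module generated by a finite-dimensional space $M_0\neq0$. There are an integer $a$ and an $R$-linear map $\pi:M\to R$ with $\pi(M_k)\subset R_{a+k}$, such that $\pi$ is injective on $M_0,M_1,M_2$ and the forms in $\pi(M_0)$ have no common factor. Moreover:
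\begin{enumerate}
\item[(a)] if $\dim M_0=m+1$, then $\dim M_1\geq\frac12m(m+1)+m-1$;
\item[(b)] if $\dim M_0=2m$, then $\dim M_1\geq m^2+m-2$, and equality implies $a=2$.
\end{enumerate}
\end{lemma}
\noindent Proof. Take a maximal $R$-independent family $u_1,\dots,u_r$ in $M_0$. Multiplication by a suitable non-zero form embeds $M$ in $\bigoplus Ru_s$. Compose this with the map $u_s\mapsto x_1^{Ls}x_2^{L(r-s)}$ for a large $L$, and divide by the greatest common divisor of the image of $M_0$. This gives $\pi$.

In both (a) and (b) we have $a\geq2$. The first $2m$ monomials of degree $a$ are $x_1^{a-2}$ times
$$x_1^2,\ x_1x_2,\dots,x_1x_m,\quad x_2^2,\dots,x_2x_m,\quad x_3^2 .$$
A monomial whose last variable is $x_i$ contributes $m+1-i$ to $\dim R_1\Lambda$. So (F3) gives both bounds. If equality holds in (b), the ideals generated by $\pi(M_0)$ and by $\Lambda$ have the same Hilbert function. The first has height at least two. The second is contained in $(x_1)$ unless $a=2$. $\square$

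\begin{lemma}\label{lem-iso}
Let $G\subset O(m)$ be closed and irreducible, and let $\T\subset\F$ be a finite-dimensional invariant subspace. Suppose that $R_1\psi\subset\T+\F^G$. Then $\psi$ lies in a finite sum of irreducible $G$-modules $U'\subset\F$, each of which satisfies
$$R_1U'\subset\T+\mathcal C,\qquad \mathcal C\subset\F^G,\qquad\dim\mathcal C\leq d,$$
with $\mathcal C=0$ unless $U'\cong V$. The same holds with $C(S^{m-1})$ in place of $\F$.
\end{lemma}
\noindent Proof. Let $Y$ be the span of $G\psi$. Then $R_1Y$ is finite-dimensional and is contained in $\T+\F^G$. The elements annihilated by $R_1$ form a space of dimension at most one, so $Y$ is finite-dimensional. Let $U'$ be an irreducible summand of $Y$. Since $G$ acts trivially on $(\T+\F^G)/\T$, multiplication maps every non-trivial irreducible summand of $R_1\otimes U'$ into $\T$. Let $\mathcal C$ be the image of $(R_1\otimes U')^G$ and apply Schur's lemma. $\square$

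\begin{lemma}\label{lem-quat}
Let $p\not\equiv0$ and $\Psi$ be homogeneous polynomial maps $\HH\to\HH$ of the same degree. Suppose that there are real linear maps $\A_e:\HH\to\HH$ with
$$\bar x\,e\,\Psi(x)=\A_e\big(\bar x\,e\,p(x)\big),\qquad e=\qi,\qj,\qk.$$
Then $\Psi=p\,b$ for a constant quaternion $b$.
\end{lemma}
\noindent Proof. Suppose that the rational function $b=p^{-1}\Psi$ is not constant. Then it takes infinitely many values. Put $n_e=x^{-1}ex$ and $y_e=x^{-1}ep$, so that $\A_ey_e=y_eb$. For a value $\beta$ of $b$, put $\Phi=\Psi-p\beta\not\equiv0$ and $B_ey=\A_ey-y\beta$. Each $B_e$ is singular, and
\begin{equation}\label{eq-B}
x^{-1}e\,\Phi=B_ey_e=y_e(b-\beta).
\end{equation}
Choose $a_e\neq0$ orthogonal to the image of $B_e$.

\emph{Step 1: for each $e$, at most one value $\beta$ has $\dim\ker B_e\geq2$.} By cyclic symmetry we may take $e=\qk$. For such a value, the image of $B_\qk$ lies in a plane $\Pi$. Write $\Phi=\qk x\,z(x)$. By (\ref{eq-B}), $z(x)$ lies in $\Pi$ and is orthogonal to $n_\qj a_\qi$ and to $n_\qi a_\qj$. Let $\sigma$ be the orthogonal projection onto $\Pi$. The pair $(n_\qj,n_\qi)$ runs over all orthonormal pairs in $\operatorname{Im}\HH$. So the bilinear form $\det(\sigma(ua_\qi),\sigma(u'a_\qj))$ on $\operatorname{Im}\HH$ vanishes whenever $u\perp u'$. It is thus a multiple of $\langle u,u'\rangle$, and having rank at most two, it is zero. Neither of the maps $u\mapsto\sigma(ua_\qi)$ and $u\mapsto\sigma(ua_\qj)$ is zero, so their images are one and the same line. Since $z(x)$ is orthogonal to this line, $\Phi=f(x)\,\qk xz_0$, with a real rational function $f\neq0$ and a constant $z_0\neq0$.

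If a second value $\beta'$ gave $\Psi-p\beta'=f'(x)\,\qk xz_0'$, then by subtraction $p=\qk x(fs+f's')$ with constants $s,s'\neq0$. Equation (\ref{eq-B}) for $\beta$ and $e=\qj$ becomes
$$f\,\big(n_\qi z_0-B_\qj(n_\qi s)\big)=f'\,B_\qj(n_\qi s').$$
If both sides vanished identically, $B_\qj$ would have rank at least three by the left side and at most one by the right side. So $f/f'$ is a function of $n_\qi$, and is therefore invariant under dilations and under $x\mapsto\exp(\qi\theta)x$. In the same way it is invariant under $x\mapsto\exp(\qj\theta)x$. Hence $f/f'$ is constant. Then $b-\beta=p^{-1}\Phi$ is constant, a contradiction.

\emph{Step 2.} By Step 1 we may choose $x_0\neq0$ with $p(x_0)\neq0$ so that, for $\beta=b(x_0)$, we have $\ker B_e=\R y_e(x_0)$ for all three $e$. We claim that $d\Phi=p\,db$ has rank three at $x_0$. Let $db(v)=0$. Differentiating (\ref{eq-B}) gives $dy_e(v)\in\R y_e$. Since $y_\qi y_\qj^{-1}=-n_\qk$ and $|n_\qk|=1$, it follows that $dn_\qk(v)=0$. Likewise $dn_\qi(v)=dn_\qj(v)=0$. Thus $x_0^{-1}v$ commutes with every $n_e$, so $v\in\R x_0$. This proves the claim.

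By (\ref{eq-B}), $\langle\Phi(x),exa_e\rangle=0$ for all $x$. As $\Phi(x_0)=0$, the three vectors $ex_0a_e$ are orthogonal to the image of $d\Phi(x_0)$. After rescaling the $a_e$, they all equal one quaternion $\omega$. Put $\xi=xx_0^{-1}$ and $\Theta(\xi)=\Phi(x)\omega^{-1}$. Then $\langle\Theta(\xi),e\xi e^{-1}\rangle=0$ for $e=\qi,\qj,\qk$. In real coordinates this says
$$\xi_0\Theta_0=\xi_1\Theta_1=\xi_2\Theta_2=\xi_3\Theta_3 .$$
So each $\Theta_r$ is divisible by the product of the other three coordinates, and vanishes to second order at $\xi=1$. Hence $d\Phi(x_0)=0$, contradicting the claim. $\square$

\begin{proposition}\label{prop-key}
Let $m\geq3$, and let $w$ be admissible and invariant under a closed irreducible group $G\subset O(m)$. If $R_1\psi\subset\T(w)+\F^G$, then $R_1\psi\subset\T(w)+\R\delta$.
\end{proposition}
\noindent Proof. Write $U=U(w)\cong V$ and $\T=\T(w)$. If the assertion fails, Lemma \ref{lem-iso} gives $U'\cong V$ with $R_1U'\subset\T+\mathcal C$ and $R_1U'\not\subset\T+\R\delta$. In particular $U'\neq U$, so $Y=U\oplus U'$ has dimension $2m$.

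We first show that $Y$ has no non-zero torsion element. Otherwise, by Lemma \ref{lem-tf}, its torsion elements form a complement $U''\cong V$ to $U$. The non-trivial summands of $R_1\otimes U''$ are mapped to torsion elements of $\T$, hence to zero. So for fixed $q\in R$ and $\ell'\in R_1$, the form $(\ell,u)\mapsto u(\ell\ell'q)$ on $R_1\times U''$ is $G$-invariant. Identifying both spaces with $V$, we write it as $\langle B_{\ell'}\ell,u\rangle$ with $B_{\ell'}\in\mathcal D$. Then $B_{\ell'}\ell=B_\ell\ell'$. If $m>d$, taking $\ell'\notin\mathcal D\ell$ gives $B_\ell=0$. If $m=d=4$, then $B_\ell$ is right multiplication by a quaternion $b_\ell$. We get $b_\ell=\ell b_1$ and $\ell\ell'b_1=\ell'\ell b_1$, so again $B_\ell=0$. Thus $R_2U''=0$, which means $R_1U''\subset\R\delta$. But then $R_1U'\subset\T+\R\delta$, a contradiction.

Let $M_k$ be the image of $R_kY$ in the quotient of $\F$ by its torsion submodule, and let $M=\bigoplus M_k$. The group $G$ acts on $M$, and $\dim M_0=2m$. By Lemma \ref{lem-growth},
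$$m^2+m-2\leq\dim M_1\leq m^2+d .$$
Since $d$ divides $m$, only the cases $(m,d)=(3,1),(4,2),(4,4)$ remain.

In the first two cases equality holds, so $Q_u=\pi(u)$ is a quadratic form for each $u\in M_0$. As $\pi$ is injective on $M_2$, we have $Q_uu'=Q_{u'}u$. Applying $g\in G$ and then $\pi$ gives $(gQ_u)Q_{gu'}=(gQ_{u'})Q_{gu}$. The forms $Q_u$ have no common factor, so $gQ_u=\chi(g)Q_{gu}$ with a constant $\chi(g)$. Hence $R_2$ contains the direct sum of two irreducible $G$-modules of dimension $m$. For $m=3$ this is impossible, since $R_2$ has dimension six and contains $|x|^2$. For $(m,d)=(4,2)$ we have $G\subset U(2)$. Then $R_2$ splits into invariant subspaces of dimensions $1$, $3$ and $6$, spanned by $|x|^2$, the traceless Hermitian forms, and the real parts of the complex quadratic forms. This is again impossible.

Let $m=d=4$ and $V=\HH$. No non-zero skew-symmetric map of $\operatorname{Im}\HH$ commutes with the conjugation action of $G$, since it would give a fixed vector. So the commutant of this action consists of symmetric maps. It follows that $\operatorname{Im}\HH$ is an orthogonal sum of pairwise non-isomorphic, non-trivial, absolutely irreducible modules. Choose each of $\qi,\qj,\qk$ in one of these summands.

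Put $p=\nabla w\in\HH\otimes U$. Let $\Psi\in\HH\otimes U'$ be such that $v\mapsto\langle\Psi,v\rangle$ is a $G$-isomorphism $V\to U'$. The map $e\otimes a\mapsto\langle p,exa\rangle$ from $\HH\otimes\HH$ onto $\T$ is equivariant, where $G$ acts by conjugation on the first factor. For a summand $E$ of $\operatorname{Im}\HH$ and $a\in\HH$, the equivariant map $e\mapsto\langle\Psi,exa\rangle$ sends $E$ into $\T$. It lifts to an equivariant map $E\to\HH\otimes\HH$, which must have the form $e\mapsto e\otimes a'$. Therefore $\langle\Psi,exa\rangle=\langle p,exa'\rangle$, and $a'$ may be chosen to depend linearly on $a$. Applying $\pi$, we obtain polynomial maps that satisfy the hypothesis of Lemma \ref{lem-quat}. Their eight components are linearly independent, which contradicts that lemma. $\square$

\medskip
Part (a) of the next lemma is due to Gromov \cite{Gr}, and part (b) to Lu and Yang \cite{LY}.

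\begin{lemma}\label{lem-bundle}
Let $m\geq3$ and let $G\subset O(m)$ be closed. Let $\mathcal P$ be a $C^1$ principal $G$-subbundle of the bundle of linear isomorphisms $A:V\to u^\perp$, $u\in S^m$.
\begin{enumerate}
\item[(a)] If $m$ is even, $G$ is transitive on $S^{m-1}$.
\item[(b)] If $m$ is odd, there are a $C^1$ map $z\mapsto A_z$ from $S^m$ to $\mathcal P$ and an integer $\mu\geq1$ such that $z\mapsto A_zy/|A_zy|$ has degree $\mu$ for every $y\neq0$.
\end{enumerate}
\end{lemma}
\noindent Proof. Let $\gamma:S^{m-1}\to G$ be a clutching map of $\mathcal P$, with values in the identity component. For even $m$ and $|y|=1$, the degree of $x\mapsto\gamma(x)y$ is the Euler number of $S^m$ up to sign. So this map is onto. For odd $m$, the group $\pi_{m-1}(G)$ is finite \cite{Se}. If $\mu$ is its order, the pull-back of $\mathcal P$ by a smooth map $z\mapsto u(z)$ of degree $\mu$ is trivial, and has a $C^1$ section $A_z$. Since $A_zy\perp u(z)$, the map in (b) is homotopic to $u$. $\square$

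\medskip
\noindent Proof of Theorem \ref{thm-sec} for $j\geq3$: Ellipsoids centered at the origin clearly have the stated property. For the converse, by (F1) we may assume $n=m+1$, where $m=j$. Consider the family (\ref{eq-wt}).

For almost every $t$, equation (\ref{eq-psi}) holds and Lemma \ref{lem-strata} applies in every $E_N$. Fix such a $t$, and let $G=\Aut(w_t)$. For large $N$, the elements $\tau\in\T(w_t)$ for which $x_i\psi-\tau$ is $G$-invariant in $E_N$ form a non-empty affine subspace. These subspaces decrease with $N$, so they have a common point. Thus $R_1\psi\subset\T(w_t)+\F^G$. Proposition \ref{prop-key}, applied in coordinates in which $G$ is orthogonal, gives $\partial_{t_i}w_t\in\T(w_t)+\R\delta$. By Lemma \ref{lem-equiv}, and since any two charts overlap, all hyperplane sections of $K$ are linearly equivalent to one body $L\subset V$. We may assume that $G=\Aut(L)$ is orthogonal.

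For large $N$ the moments of $w_t$ lie in one orbit $\mathcal S\cong GL(V)/G$ in $E_N^+$. Its tangent space at $w_t$ is the image of $\T(w_t)$. The space $R_1\T(w_t)$ is finite-dimensional, so for large $N$ its elements are determined by their values on polynomials of degree less than $N$. By Lemma \ref{lem-tf}, the hypothesis of Lemma \ref{lem-reg} holds. So the moments are $C^1$, and the linear maps $A$ with $A(L)=K\cap u^\perp$ form a bundle as in Lemma \ref{lem-bundle}.

If $m$ is even, $L$ is a ball. If $m$ is odd, we follow \cite{LY}. Put $F_y(rz)=rA_zy$ for $0\leq r\leq1$ and $z\in S^m$. This is a Lipschitz map of the unit ball $B\subset\R^{m+1}$, and it is linear in $y$. It sends $S^m$ into the boundary of $\|y\|_LK$. Its degree is $\mu$ at the interior points of this body and $0$ at the exterior points. Hence, for $s=0,1$,
$$\int_B|F_y|^{2s}\det DF_y=\mu\,\|y\|_L^{m+1+2s}\int_K|x|^{2s}dx .$$
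So $\|y\|_L^{m+1}$ and $\|y\|_L^{m+3}$ are polynomials. Their quotient $\|y\|_L^2$ is a rational function with a polynomial power, so it is a polynomial, necessarily a quadratic form. For both parities of $m$, (F1) now shows that $\|x\|_K^2$ is a quadratic form. $\square$

\medskip
\noindent Proof of Theorem \ref{thm-sec} for $j=2$: A positive binary quartic is a product of two positive quadratic forms. Diagonalizing these simultaneously and rescaling gives the classical normal form $x_1^4+\lambda x_1^2x_2^2+x_2^4$, which has the symmetries of the square. So the condition in (ii) is sufficient.

For the converse we may assume $n=3$. On a plane $H$, choose a complex coordinate $z$ in which $w=W|_H$ is normalized. It is unique up to $O(2)$. Put $a_{rs}=\int z^{r+1}\bar z^{s+1}w$ for $r,s\geq0$. These numbers determine $w$, and each $|a_{rs}|$ is a continuous function of $H$. The order $k(H)\in\{3,4,\dots,\infty\}$ of the group of rotations preserving $w$ is the greatest common divisor of the non-zero differences $r-s$ with $a_{rs}\neq0$. We regard $\infty$ as divisible by every integer.

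\emph{Claim.} Let an integer $k\geq3$ divide $k(H)$ for all $H$ in a connected open set $\Omega$. If $k\neq4$, each $|a_{rs}|$ is constant on $\Omega$. If $k=4$, the functions $\widehat w(\zeta)=w(\sqrt\zeta)$, for $H\in\Omega$, are all linearly equivalent.

We first check that the moments are $C^1$ on $\Omega$. Let $g$ be the rotation by $2\pi/k$. The elements of $E_N^+$ with $g$-invariant normalization form a submanifold $\mathcal S$. Its tangent vectors at $w$ are the sums $\tau=\tau_0+c$, with $\tau_0\in\T(w)$ and $gc=c$. Suppose that $\ell\tau=0$ in degrees less than $N$, where $\ell\neq0$. Then $\ell\cdot g\ell$ annihilates $\tau-g\tau=\tau_0-g\tau_0$ in degrees less than $N-1$. Since $R_2\T(w)$ is finite-dimensional, for large $N$ Lemma \ref{lem-tf} gives $\tau_0=g\tau_0$. So $\tau$ is annihilated by the independent forms $\ell$ and $g\ell$, and $\tau=0$. Thus Lemma \ref{lem-reg} applies for all large $N$.

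Now normalize the family (\ref{eq-wt}) by a $C^1$ family of substitutions. By (\ref{eq-psi}), the directional derivatives of the normalized family have the form $\ell\psi+\tau_0$. Here $\psi$ is real, $\tau_0\in\T(w)$, and $\ell$ runs over all linear forms. These derivatives are $g$-invariant. Their complex combination with $\ell=z$ is
$$c=z\psi+a\,z\partial_{\bar z}w+b\,\bar z\partial_zw+a'z\partial_zw+b'\bar z\partial_{\bar z}w,\qquad a,b,a',b'\in\mathbb C .$$
Let $\psi_r$ be the component of $\psi$ that transforms under $g$ like $z^r$. Put $\varepsilon=1$ if $k=4$, and $\varepsilon=0$ otherwise. The components of types $2$ and $0$ of the last equation are
$$0=z\psi_1+a\,z\partial_{\bar z}w+\varepsilon b\,\bar z\partial_zw,\qquad c=z\psi_{-1}+a'z\partial_zw+b'\bar z\partial_{\bar z}w .$$
Conjugating the first gives a formula for $\bar z\psi_{-1}$, which we substitute in $|z|^2c$. Every directional derivative $\dot w$ is the real part of a complex multiple of $c$. We obtain
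\begin{equation}\label{eq-planar}
|z|^2\dot w=\operatorname{Re}\big(\lambda\,|z|^2z\partial_zw+\varepsilon\lambda'z^3\partial_{\bar z}w\big),\qquad\lambda,\lambda'\in\mathbb C .
\end{equation}
If $k\neq4$, the right side comes from an infinitesimal rotation and dilation. The dilation is zero because $\int|z|^2w$ is constant. So each $|a_{rs}|^2$ has zero derivative. If $k=4$, put $\zeta=z^2$. Then $\int q(\zeta)\widehat w=2\int q(z^2)|z|^2w$, while $z\partial_z=2\zeta\partial_\zeta$ and $z^3\partial_{\bar z}=2|z|^2\zeta\partial_{\bar\zeta}$. So (\ref{eq-planar}) shows that the derivatives of $\widehat w$ lie in $\T(\widehat w)$, and Lemma \ref{lem-equiv} applies. The claim is proved.

Suppose that some value of $k(H)$ is not divisible by $4$, and let $k$ be the least such value. If $k(H)=k$, then $k(H')$ divides $k$ for all $H'$ near $H$, and so equals $k$. Thus $\{k(H)=k\}$ is open. By the claim and continuity, its components are also closed, so it contains all planes. Then some $a_{rs}$ with $r>s$ never vanishes. The $r-s$ directions in which $a_{rs}\bar z^{\,r-s}>0$ do not depend on the choice of $z$, which contradicts (F2).

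So $4$ divides every $k(H)$, and all the functions $\widehat w$ are linearly equivalent. Normalize them. If a moment $\int\zeta^r\bar\zeta^s\widehat w$ with $r>s$ were non-zero, it would be non-zero for every $H$. It would single out $r-s$ directions in the $\zeta$-plane, hence $2(r-s)$ directions in $H$, again contradicting (F2). So $\widehat w$ is radial after normalization. This means that $\|z\|_K^4$ is a quadratic form in the real and imaginary parts of $z^2$. Now apply (F1). $\square$

\medskip
For projections it remains to deal with the odd part of the support function.

\begin{proposition}\label{prop-odd}
Let $\phi$ be an odd $C^1$ function on $S^{n-1}$ and let $2\leq j\leq n-1$. Suppose that on every $j$-dimensional subspace, $\phi$ is the sum of a linear function and a function invariant under an irreducible orthogonal group. Then $\phi$ is linear if $j\geq3$, and is a cubic form if $j=2$.
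\end{proposition}
\noindent Proof. By (F1) we may assume $n=m+1$, where $m=j$. Locally, choose a smooth family of isometries $O_t:V\to H_t$. Let $f_t$ be $\phi\circ O_t$ with its harmonic component of degree one removed. Then the full orthogonal symmetry group $G$ of $f=f_t$ is irreducible. Let $\psi\in C(S^{m-1})$ be the derivative of $\phi$ in the direction normal to $H_t$, and put
$$\T=\{\langle\nabla f,Ax\rangle:A^T=-A\}+R_1,\qquad\dim\T\leq\tfrac12m(m+1).$$
Modulo $\T$, the directional derivatives of $f_t$ are the functions $\ell\psi$, $\ell\in R_1$.

Let $m\geq3$. Apply Lemma \ref{lem-strata} to the action of $O(m)$ on the harmonics of degree at most $N$, and let $N\to\infty$ as before. For almost every $t$ we get $R_1\psi\subset\T+C(S^{m-1})^G$. Suppose that $R_1\psi\not\subset\T$, and take $U'\cong V$ from Lemma \ref{lem-iso}. Put $M_0=U'\oplus\R$, where $\R$ stands for the constant functions, and $M_k=R_kM_0\subset C(S^{m-1})$. The module $\bigoplus M_k$ is torsion-free and $M_1\subset\T+\mathcal C$. Lemma \ref{lem-growth}(a) gives $m-1\leq d$, so $m=d=4$ and $-1\in G$. Since $f$ is odd, $f=0$. But then $G=O(4)$ and $d=1$, a contradiction.

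So the derivatives of $f_t$ lie in $\T$. Having no linear component, they are tangent to the $O(m)$-orbit of $f_t$. As in Lemma \ref{lem-equiv}, all the $f_t$ are congruent to one function $f$. For large $N$, their harmonics of degree at most $N$ give a $C^1$ map into an orbit $O(m)/G$. Hence the isometries $A:V\to u^\perp$ for which $\phi\circ A-f$ is linear form a bundle as in Lemma \ref{lem-bundle}.

If $m$ is even, $f$ is constant, hence zero. If $m$ is odd, write $\phi(A_zy)=f(y)+\langle b_z,y\rangle$ for $|y|=1$. The Jacobian $J_y(z)$ of the map $z\mapsto A_zy$ of $S^m$ into itself is a polynomial of degree $m+1$ in $y$. By the degree formula,
$$\int_{S^m}\langle b_z,y\rangle^sJ_y(z)\,dz=\mu\int_{S^m}\big(\phi(x)-f(y)\big)^sdx,\qquad s=1,2,\dots$$
The case $s=1$ shows that $f$ is a polynomial. If its restriction to a great circle has trigonometric degree $k$, then comparing degrees gives $sk\leq s+m+1$ for all $s$. So $k\leq1$. By (F1) the odd function $f$ is linear, hence zero. Thus $\phi$ is linear on every hyperplane, and so it is linear.

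Let $m=2$, and let $c_q$ be the $q$-th Fourier coefficient of $\phi$ on a great circle, where $q\geq5$ is odd. Where $c_q\neq0$, the order of the rotational symmetry divides $q$. It is at least three, so $c_{q-2}=c_{q+2}=0$ on this open set of circles. At a point of this set, choose $O_t$ with derivatives normal to the plane. The derivatives of $c_r$ are then the $r$-th coefficients of the functions $\ell\psi$. Taking $r=q\pm2$ shows that the coefficients of $\psi$ of orders $q\pm1$ vanish. Taking $r=q$ now gives $dc_q=0$. So $|c_q|$ is locally constant where it is non-zero, and hence constant. By (F2) it is zero. Thus $\phi$ has only the frequencies $\pm1,\pm3$ on each great circle, and (F1) applies. $\square$

\medskip
\noindent Proof of Theorem \ref{thm-proj} and Corollary \ref{cor-tr}: Recall that $h_{K|H}=h_K|_H$. The property in the theorem says that on each $H$, after subtracting a linear function, $h_K$ is invariant under an irreducible linear group. This is unaffected by affine maps of $K$. Write $h_K=h+\phi$, with $h$ even and $\phi$ odd. Then $h$ is the Minkowski functional of a star body, and $h|_H$ is invariant under the same group. So Theorem \ref{thm-sec} applies to $h$.

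Suppose first that $h^2$ is a quadratic form, as is always the case for $j\geq3$. After a linear map, $h(x)=|x|$, and then all the groups are orthogonal. The convex functions $h_K(x)$ and $h_K(-x)$ have the sum $2|x|$, so they are $C^1$ away from the origin. Proposition \ref{prop-odd} shows that $K$ is a ball if $j\geq3$, and that $\phi=C(x)/|x|^2$ if $j=2$.

Now let $j=2$, so that $h^4$ is a quartic form. If $\phi$ is linear, a translate of $K$ has support function $h$, and we are done. Otherwise $\phi$ is non-linear on an open set of planes. On such a plane the order $k\geq3$ of the rotational symmetry must be odd. Then $h^4$ has a rotational symmetry of order $2k\geq6$, so it is the square of a quadratic form. The squares form an algebraic subset of the complex binary quartics. Hence $h^4$ is a square on every plane, and by (F1) we are in the previous case.

Conversely, the support functions $P^{1/4}$ have the required property by the normal form of binary quartics. A cubic form has only the frequencies $\pm1,\pm3$ on a great circle. So the planar projections of a body with support function $c|x|+C(x)/|x|^2$ have a rotational symmetry of order three after translation. Finally, under the hypothesis of the corollary $h$ is constant on $S^{n-1}$ by Theorem A, and Proposition \ref{prop-odd} applies directly. $\square$

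\section{Further remarks and open problems}
$\S$ 1. Theorem A follows from Theorem \ref{thm-sec}. Let $f$ satisfy its hypothesis; adding a constant, we may assume $f>0$. For each integer $s\geq1$, apply Theorem \ref{thm-sec} to the body whose Minkowski functional equals $f^s$ on the sphere. It shows that $f^{4s}$ is the restriction of a quartic form. So on each great circle all powers of $f^4$ are trigonometric polynomials of degree at most four, and $f$ is constant.

\medskip
\noindent$\S$ 2. Theorem \ref{thm-sec} has the following consequence for normed spaces. Let $X$ be a real normed space with $\dim X>j\geq3$. If every $j$-dimensional subspace of $X$ has an irreducible isometry group, for instance if it has a 1-symmetric basis, then $X$ is an inner product space. The spaces $L_4$ show that this fails for $j=2$.

\medskip
\noindent$\S$ 3. Irreducibility cannot be weakened by allowing two irreducible summands. Indeed, every $j$-dimensional section of an origin symmetric body of revolution is invariant under $O(1)\times O(j-1)$. For results on such sections see \cite{BHJM,Za}. There is also no local version of Theorem \ref{thm-sec}: all sections of a cube by hyperplanes close to a coordinate hyperplane are linear images of a cube.

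\medskip
\noindent$\S$ 4. In Theorem \ref{thm-proj} the translations are separated from the linear maps by passing to the even part of $h_K$. We know of no such device for sections, and our results do not cover the following variant.

\begin{question}
Let $K$ be a convex body in $\R^n$, $n\geq4$, with the origin in its interior. Suppose that every hyperplane section through the origin is an affine image of a completely symmetric set. Must $K$ be an ellipsoid?
\end{question}

Theorem \ref{thm-sec} gives an affirmative answer when all these sections have their centroids at the origin, in particular when $K=-K$.

\begin{thebibliography}{99}
\footnotesize
\bibitem{AMU} H. Auerbach, S. Mazur, S. Ulam, Sur une propri\'et\'e caract\'eristique de l'ellipso\"ide, \emph{Monatsh. Math. Phys.} 42 (1935), 45--48.
\bibitem{Be} A. Beauville, Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant, in \emph{The Grothendieck Festschrift}, Vol. I, Birkh\"auser, 1990.
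\bibitem{BHJM} G. Bor, L. Hern\'andez-Lamoneda, V. Jim\'enez-Desantiago, L. Montejano, On the isometric conjecture of Banach, \emph{Geom. Topol.} 25 (2021), 2621--2642.
\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{DK} J. J. Duistermaat, J. A. C. Kolk, \emph{Lie groups}, Springer, 2000.
\bibitem{GM} M. Giaquinta, L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, second edition, Edizioni della Normale, 2012.
\bibitem{Gro} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, 1996.
\bibitem{Gr} M. Gromov, On a geometric hypothesis of Banach, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 31 (1967), 1105--1114.
\bibitem{IMN} S. Ivanov, D. Mamaev, A. Nordskova, Banach's isometric subspace problem in dimension four, \emph{Invent. Math.} 233 (2023), 1393--1425.
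\bibitem{LY} X. Lu, K. Yang, A solution to Banach's isometric conjecture, arXiv:2608.13536.
\bibitem{MRS} S. Myroshnychenko, D. Ryabogin, C. Saroglou, Star bodies with completely symmetric sections, arXiv:1611.09443. (Statement numbers refer to this version.)
\bibitem{MRS2} S. Myroshnychenko, D. Ryabogin, C. Saroglou, On convex bodies with rotationally symmetric planar projections, arXiv:2609.27192.
\bibitem{PS} I. Purnaras, C. Saroglou, Functions with isotropic sections, arXiv:1906.10439.
\bibitem{Se} J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens, \emph{Ann. of Math.} 58 (1953), 258--294.
\bibitem{Za} B. Zawalski, On star-convex bodies with rotationally invariant sections, arXiv:2304.07074.
\end{thebibliography}

\end{document}
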